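\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\y}{{\bf y}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\x}{{\bf x}}
\newcommand{\X}{{\bf X}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bS}{{\bf S}}
\newcommand{\be}{\bs\beta}
\newcommand{\hb}{\widehat{\bs\beta}}
\newcommand{\De}{\bs\Delta}
\newcommand{\Ga}{\bs\Gamma}
\newcommand{\Si}{\bs\Sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[A Short Proof of LASSO Bounds for VARs]{A Short Proof of LASSO Error
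Bounds for High-Dimensional Vector Autoregressions with Weakly Dependent
Innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masini, Medeiros and Mendes stated error bounds for the LASSO in weakly sparse
vector autoregressions whose innovations have sub-Weibull tails and mixingale
conditional covariances. We give a short proof of these bounds, with smaller
constants and no restriction on the lag order. It bounds the Gram matrix from
below only, and it uses the mixingale condition only on the innovations. We
obtain the stated probability unless the dimension, or the inverse failure
probability, is exponential in an explicit power of the sample size. For
sufficiently heavy tails we obtain it without exception. In the remaining
regime our probability has one more term. A counterexample shows that the
original statement is false in general, and that the exponent in this term
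cannot in general be improved.
\end{abstract}

\maketitle

\section{Introduction}

A vector autoregression (VAR) with $n$ series and $p$ lags has $n^2p$
coefficients. In macroeconomic and financial applications this number often
exceeds the sample size $T$, and a usual remedy is to fit each equation by the
LASSO. The same applications feature heavy tails and persistent volatility, so
guarantees for independent Gaussian errors are of limited use.

\citet{MMM}, henceforth MMM, address this problem. Their innovations are
martingale differences with sub-Weibull tails of index $\alpha$, and the
conditional covariances form an $L^1$ mixingale with decay index $\gamma_2$.
Their main result, Theorem~1, bounds the prediction and estimation errors of
all equations at once.

\subsection{Our Contributions}

We prove these bounds in three steps.
\begin{enumerate}
\item The first-order condition of the LASSO and H\"older's inequality reduce
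the problem to a bound on the score and a lower bound on the Gram matrix.
\item We substitute the moving average representation into the Gram matrix.
Products of innovations at different dates are martingale differences, as are
the terms of the score. One moment inequality handles both.
\item Products at equal dates give the sample covariance of the innovations.
To bound it from below, we approximate a square by a positive mixture of
indicators and apply a Chernoff bound to each indicator.
\end{enumerate}
The dependence of the observed series never has to be quantified. Hence we
need no telescoping into martingales, no expansion of conditional
autocovariances and no estimates of Weibull sums. Beyond textbook inequalities,
the only outside tool is the Burkholder--Rosenthal inequality.

Theorem~1 of MMM cannot be proved exactly as stated, because it is false for
some models (Proposition~\ref{p:counter}). Let
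\begin{equation}\label{e:kappa}
\kappa_*=(1+2/\alpha+2/\gamma_2)^{-1},\qquad 0<\kappa<\kappa_*.
\end{equation}
We prove the original statement in full if $\alpha<2\gamma_2$. For all other
$\alpha$ and $\gamma_2$, we prove it when the logarithms of the dimension and
of the inverse failure probability are at most of order $T^\kappa$. In the
remaining regime we obtain the same error bounds under the same hypotheses,
with $npTe^{-T^\kappa}$ added to the failure probability. For
$\alpha>2\gamma_2$ such a term is necessary and $\kappa_*$ is the exact
critical exponent. For $\alpha=2\gamma_2$ we do not know whether it is
necessary.

\subsection{Literature review}

LASSO bounds were obtained for Gaussian VARs by \citet{BM} and \citet{KC}, and
for mixing sub-Weibull series by \citet{WLT}. MMM combine the framework of
\citet{NRWY} with entrywise concentration of the Gram matrix. The proof of that
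concentration (their Lemma~6) has a gap. It splits a sum into $m$ martingales,
omits the resulting factor $m$ from the exponential bound, and then takes
$m=T$. The closest later work that we know is \citet{ML}, who use the
inequality of \citet{Jiang} and Beveridge--Nelson decompositions. Their
autocovariance bound has order $(\log n)^{1/2+2/\alpha+1/\gamma_2}/\sqrt T$,
whereas the theorem of MMM calls for the power $1/2+1/\alpha$.

Our ingredients have precedents. Step (1) is a variant of standard arguments
\citep{BRT,KLT}, with the lower restricted eigenvalue condition of \citet{LW}.
\citet{Oliveira} stresses that lower bounds on Gram matrices need less than
two-sided ones. The splitting in step (2) is classical for linear processes;
see \citet{PS}. Step (3) applies Maurey's empirical method at many scales, as
is done for independent bounded vectors by \citet{RV}, \citet{Bourgain},
\citet{BDJR} and, closest to us, \citet{HR}; see \citet{BIK} for a recent
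approach. We avoid their nets by averaging threshold functions over the random
approximation. That idea comes from the margin bound of \citet{SFBL}, and it is
useful here because averaging commutes with conditional expectation. Our
Chernoff bound joins the supermartingale of \citet{Freedman} to the splitting
into residue classes of \citet{Hoeffding}.

\subsection{Organization of the Paper}

Section~\ref{S:Model} lists the assumptions. Section~\ref{S:Examples} builds
two examples, which serve only for the counterexample.
Section~\ref{S:Bounds} states the results and Section~\ref{S:Discussion}
comments on them. The proofs are in the two appendices.

\subsection{Notation}

We write $|\cdot|_d$ for the $\ell_d$ norm of a vector, $|\cdot|_{\max}$ for
the largest absolute entry of a matrix, $\|\cdot\|_d$ for the $L^d$ norm and
$I(\cdot)$ for an indicator. Also $\E_t=\E[\,\cdot\,|\mathcal F_t]$. The letter
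$C$ denotes constants that depend only on those in (A1)--(A3) below. We use
repeatedly that, for $r\ge1$,
\begin{equation}\label{e:max}
\Big\|\max_{j\le N}|\zeta_j|\Big\|_r\le N^{1/r}\max_{j\le N}\|\zeta_j\|_r,
\qquad \Pr(|\zeta|>e\|\zeta\|_r)\le e^{-r}.
\end{equation}

\section{Model setup and Assumptions}\label{S:Model}

Consider the covariance stationary solution in $\R^n$ of
\[
\y_t=\bs A_1\y_{t-1}+\dots+\bs A_p\y_{t-p}+\bu_t,\qquad t\in\mathbb Z.
\]
The model may change with $T$. The assumptions are those of MMM. The constants
in the first three do not depend on $T$ and, as in the proofs of MMM, the bounds
apply at every date $t\in\mathbb Z$.

\begin{assumption}[A1]
The polynomial $\det(\bs I-\sum_k\bs A_kz^k)$ has no zero with $|z|\le1$. In
the representation $\y_t=\sum_{k\ge0}\bs\Phi_k\bu_{t-k}$, the rows
$\bs\phi_{k,i}'$ of $\bs\Phi_k$ obey
$\sum_{k\ge m}|\bs\phi_{k,i}|_1\le\bar c_\Phi e^{-c_\phi m^{\gamma_1}}$ for all
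$i$ and $m$, where $\bar c_\Phi,c_\phi>0$ and $0<\gamma_1\le1$.
\end{assumption}

\begin{assumption}[A2]
The $\bu_t$ are martingale differences for a filtration $\{\mathcal F_t\}$.
They have a common covariance $\Si$, with spectrum in a fixed compact subset of
$(0,\infty)$. For $|\bb_1|_1,|\bb_2|_1\le1$ and $m\ge1$,
\[
\E\big|\E_{t-m}[\bb_1'(\bu_t\bu_t'-\Si)\bb_2]\big|\le a_1e^{-a_2m^{\gamma_2}},
\]
where $a_1,a_2>0$ and $0<\gamma_2\le1$.
\end{assumption}

\begin{assumption}[A3]
There are $\alpha,c_\alpha>0$ with
$\Pr(|\bb'\bu_t|>x)\le2e^{-(x/c_\alpha)^\alpha}$ whenever $|\bb|_1\le1$ and
$x>0$.
\end{assumption}

Let $\X$ have rows $\x_t'=(\y_{t-1}',\dots,\y_{t-p}')$, $t=1,\dots,T$. Equation
$i$ reads $\Y_i=\X\be_i+\bU_i$, where $\be_i\in\R^{np}$ is the true coefficient
vector. Put $\Ga_T=\X'\X/T$ and $\Ga=\E\Ga_T$. The positive numbers $R_q$ and
$\sigma_\Gamma$ below may depend on $T$.

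\begin{assumption}[A4]
For some $0\le q<1$ and every $i$, $\sum_j|\beta_{i,j}|^q\le R_q$, where
$0^0=0$.
\end{assumption}

\begin{assumption}[A5]
All eigenvalues of $\Ga$ exceed $\sigma_\Gamma^2$.
\end{assumption}

Of the decay in (A1) we use only that $\sum_{k\ge0}|\bs\phi_{k,i}|_1\le C$.
Integrating (A3) and applying Minkowski's inequality gives
\begin{equation}\label{e:mom}
\|u_{t,i}\|_d+\|y_{t,i}\|_d\le Cd^{1/\alpha},\qquad d\ge1.
\end{equation}
In particular $|\Si|_{\max}\le C$ and $\sigma_\Gamma^2\le C$.

\section{Examples}\label{S:Examples}

Assumption (A2) is an $L^1$ condition, so it permits strong persistence on a
rare event.

\begin{example}[Rare persistent covariance]\label{ex:u}
Let $h\ge1$, let $N$ be a power of two, and set $M=h^{1/\alpha}$ and
$m=\lceil h^{1/\gamma_2}\rceil$. Take an $N\times N$ Hadamard matrix whose
first row consists of ones, so that every other row sums to zero. Let $H$ be an
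event of probability $e^{-h}$, independent of all draws below.

Off $H$, the entries of the vectors $\bu_t\in\R^N$ are independent random
signs. On $H$, cut time into blocks of length $m$. At the first date of each
block draw an independent vector $\bs\zeta$. It is zero with probability
$1-M^{-2}$, and otherwise it is $M$ times a uniformly chosen row of the
Hadamard matrix. At each date of the block, $\bu_t$ is $\bs\zeta$ times a fresh
random sign. Let $\mathcal F_t$ be generated by $H$ and the draws up to $t$.

These are martingale differences, and $\Si=\E\bs\zeta\bs\zeta'=\bs I$. The
matrix $\E_{t-k}[\bu_t\bu_t']-\bs I$ vanishes for $k\ge m$. For $1\le k<m$ it
vanishes off $H$, and its entries have $L^1$ norm at most
$2e^{-h}\le2e^{-k^{\gamma_2}}$. This gives (A2). For $|\bb|_1\le1$ and $d\ge1$
we have $\|\bb'\bu_t\|_d\le1+Me^{-h/d}\le1+(d/\alpha)^{1/\alpha}$, which gives
(A3) by Markov's inequality. The constants do not depend on $h$ or $N$. They
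are unchanged if we stack independent copies, or append coordinates made of
independent signs.
\end{example}

Assumption (A1) permits coefficient vectors that are widely spread.

\begin{example}[A VAR on a tree]\label{ex:tree}
Index the series by the vertices of a complete $g$-ary tree of depth $p$, with
$g\ge2$ fixed and $N=g^p$ leaves. Let $\Theta_{ij}=1/(2\sqrt g)$ if $j$ is a
child of $i$, and $\Theta_{ij}=0$ otherwise. Take $\Si=\bs I$ and
$\y_t=\bu_t-\bs\Theta\bu_{t-1}$. Since $\bs\Theta^{p+1}=\bs0$, this is a
VAR($p$) with $\bs A_k=-\bs\Theta^k$. The determinant in (A1) equals one and
$\bs\Phi_k=\bs0$ for $k\ge2$, so (A1) holds with $\gamma_1=1$.

Assumption (A4) holds with $q=0$ and $R_0=2N$. The rows of $\bs\Theta$ have
disjoint supports, so its spectral norm is $1/2$. Hence
$\|\bv'\x_t\|_2\ge|\bv|_2/2$, and (A5) holds with $\sigma_\Gamma^2=1/5$. In the
equation of the root, each leaf has coefficient $-2^{-p}/\sqrt N$ at lag $p$.
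\end{example}

\section{LASSO estimation bounds}\label{S:Bounds}

Let $\hb_i$ be any minimizer of $T^{-1}|\Y_i-\X\bv|_2^2+\lambda|\bv|_1$ over
$\bv\in\R^{np}$, and let $\De_i=\hb_i-\be_i$. For $\epsilon,\xi>0$ define
\begin{gather*}
L=\epsilon+\log(Tn^2p),\qquad \ell=(1+\xi)\log(npT),\\
\eta=\frac{\lambda}{\sigma_\Gamma^2},\qquad s=R_q\eta^{-q},\qquad
a=\frac{\sigma_\Gamma^2}{64s}=\frac{\sigma_\Gamma^{2(1-q)}\lambda^q}{64R_q}.
\end{gather*}
MMM impose two rate conditions, with constants $\tau^*$ and $\tau$ that do not
depend on $T$:
\begin{gather}
\lambda>\tau^*L^{2/\alpha}\sqrt{\frac{\epsilon+\log(n^2p)}{T}}
\quad\text{and}\quad T>\epsilon+\log(n^2p),\label{e:lambda}\\
a\ge\tau\sqrt{2\ell^{1+2/\alpha}/T}.\label{e:a}
\end{gather}
Their theorem makes two assertions for large $T$. Under (A1)--(A3) and
\eqref{e:lambda}, $|\X\De_i/T|_2^2\le12\lambda|\be_i|_1$ for all $i$, with
probability at least $1-10e^{-\epsilon}$. If also (A4), (A5) and \eqref{e:a}
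hold, and $p$ is below a certain multiple of $T^{\gamma_1\wedge\gamma_2}$, then
\begin{equation}\label{e:MMM}
|\De_i|_2^2\le(44+2\lambda)R_q\eta^{2-q},\qquad i=1,\dots,n,
\end{equation}
with probability at least $1-10e^{-\epsilon}-\pi_2$. Here, for constants $b_1$
and $b_8$,
\[
\pi_2=\frac{2}{(np)^\xi T^{1+\xi}}+\frac{8}{(npT)^\xi}
+\frac{n^2}{a}\Big(b_1e^{-(c_\phi\wedge a_2)(T/2)^{\gamma_1\wedge\gamma_2}}
+b_8e^{-2\gamma_1c_\phi(T/2)^{\gamma_1}}\Big).
\]

We begin with the deterministic step. Note that $s\eta^2=R_q\eta^{2-q}$.

\begin{lemma}\label{l:det}
Suppose that
\begin{equation}\label{e:DB}
\max_{i\le n}|\X'\bU_i/T|_\infty\le\lambda/4.
\end{equation}
Then $T^{-1}|\X\De_i|_2^2\le\lambda|\be_i|_1$ for all $i$. Suppose also that
(A4) holds, and that either $s<1/16$ or
\begin{equation}\label{e:RSC}
\bv'\Ga_T\bv\ge\tfrac12\sigma_\Gamma^2|\bv|_2^2-a|\bv|_1^2
\quad\text{for all }\bv\in\R^{np}.
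\end{equation}
Then $|\De_i|_2^2\le16s\eta^2$ for all $i$.
\end{lemma}

The next two results supply \eqref{e:DB} and \eqref{e:RSC}.

\begin{proposition}[Deviation Bound]\label{p:DB}
Assume (A1)--(A3). There is a constant $\tau^*\ge1$ such that, under
\eqref{e:lambda} with $\epsilon\ge2$, the event \eqref{e:DB} has probability at
least $1-e^{-\epsilon}$.
\end{proposition}

The bound on the Gram matrix involves two rates,
\[
\mu_r=\sqrt{\frac{r^{1+2/\alpha}}{T}},\qquad
\delta_r=\frac{(r\log T)^{1+2/\alpha+1/\gamma_2}\log T}{T}.
\]

\begin{proposition}[Restricted Strong Convexity]\label{p:RSC}
Assume (A1)--(A3). There is a constant $K$ such that, for $T\ge8$ and
$r\ge\log(npT)$, with probability at least $1-2e^{-r}$,
\begin{gather}
\bv'\Ga_T\bv\ge\tfrac12\bv'\Ga\bv-K(\mu_r+\delta_r)|\bv|_1^2
\quad\text{for all }\bv\in\R^{np},\label{e:lower}\\
\max_{i\le n}T^{-1}|\Y_i|_2^2\le K(1+\delta_r).\label{e:Y}
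\end{gather}
\end{proposition}

The rate $\mu_r$ is the one in \eqref{e:a}. The index $\gamma_2$ enters only
through $\delta_r$, which has $T$ rather than $\sqrt T$ in its denominator.
This is why \eqref{e:a} suffices although it does not involve $\gamma_2$.

\begin{theorem}\label{t:main}
Assume (A1)--(A3) and fix $\kappa$ as in \eqref{e:kappa}. There are $\tau^*$
and $\tau$, depending only on the constants in (A1)--(A3), and $T_0$, depending
also on $\kappa$, such that the following holds for all $T\ge T_0$ and
$\epsilon,\xi>0$. Under \eqref{e:lambda},
\[
T^{-1}|\X(\hb_i-\be_i)|_2^2\le\lambda|\be_i|_1,\qquad i=1,\dots,n,
\]
with probability at least $1-10e^{-\epsilon}$. If (A4), (A5) and \eqref{e:a}
hold as well, then
\[
|\hb_i-\be_i|_2^2\le16R_q\Big(\frac{\lambda}{\sigma_\Gamma^2}\Big)^{2-q},
\qquad i=1,\dots,n,
\]
with probability at least $1-10e^{-\epsilon}-2(npT)^{-1-\xi}-\pi_3$, where
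\[
\pi_3=\begin{cases}
0&\text{if }\alpha<2\gamma_2\text{ or }L\wedge\ell\le T^\kappa,\\
npTe^{-T^\kappa}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The first part always implies the first assertion of MMM. Since
$2(npT)^{-1-\xi}\le\pi_2$, the second part implies their second assertion
whenever $\pi_3=0$.

\subsection{Necessity of the additional term}

If $\alpha>2\gamma_2$, then $\kappa_*$ is smaller than both $\gamma_2$ and
$\alpha/(\alpha+6)$. The range of $\nu$ below is therefore not empty.

\begin{proposition}\label{p:counter}
Let $\alpha>2\gamma_2$ and $\kappa_*<\nu<\gamma_2\wedge\frac{\alpha}{\alpha+6}$.
Fix any $\tau^*,\tau,\epsilon,\xi>0$. There are models satisfying (A1)--(A5),
with $\gamma_1=1$, $p=O(\log T)$ and $\log n\sim3T^\nu$, and penalties
satisfying \eqref{e:lambda} and \eqref{e:a} for large $T$, for which
$\pi_2\to0$ and yet \eqref{e:MMM} fails with probability tending to one.
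\end{proposition}

With $\epsilon=3$ this contradicts the second assertion of MMM, whatever its
constants. Taking $\nu<\kappa$ shows that, for $\alpha>2\gamma_2$,
Theorem~\ref{t:main} fails for every $\kappa>\kappa_*$.

\section{Discussion}\label{S:Discussion}

The LASSO needs only a lower bound on the Gram matrix. The mixingale condition
is used only for a sum of squares, and for such a sum we can afford to lose a
constant fraction of the mean. A Chernoff bound then charges for dependence at
order $1/T$ instead of $1/\sqrt T$. Everything else is a martingale. As a
result, the proof uses neither the decay rate in (A1), nor the eigenvalue
bounds in (A2), nor a separate bound on $p$.

Two boundary questions about $\pi_3$ remain open. One is whether it can be
deleted when $\alpha=2\gamma_2$. This case includes sub-Gaussian tails with
geometric decay, where $\kappa_*=1/4$. The other is the precise behavior at the
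critical exponent, for which one would have to track the powers of $\log T$ in
$\delta_r$.

\appendix
\numberwithin{equation}{section}

\section{Proof of main results}

\subsection{Proof of Lemma \ref{l:det}}
Drop the index $i$ and put $W=\sum_j|\beta_j|\wedge|\Delta_j|$. The
first-order condition is $\Ga_T\De=\X'\bU/T-\lambda\bs g/2$, where
$|\bs g|_\infty\le1$ and $\bs g'\hb=|\hb|_1$. Since
$|\widehat\beta_j|\ge\big||\beta_j|-|\Delta_j|\big|$, we have
$\bs g'\De\ge|\hb|_1-|\be|_1\ge|\De|_1-2W$. Multiplying the first-order
condition by $\De'$ and using \eqref{e:DB} gives
\begin{equation}\label{e:basic}
\De'\Ga_T\De+\tfrac14\lambda|\De|_1\le\lambda W.
\end{equation}
The prediction bound follows from $W\le|\be|_1$.

For the second claim we may assume $|\De|_2\ge\sqrt s\,\eta$. Let
$\theta=q/(2-q)$. H\"older's inequality with exponents $2-q$ and $(2-q)/(1-q)$
gives
\[
W\le\sum_{j:\beta_j\ne0}|\beta_j|^\theta|\Delta_j|^{1-\theta}
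\le R_q^{1/(2-q)}|\De|_2^{1-\theta}
=\sqrt s\,(\sqrt s\,\eta)^\theta|\De|_2^{1-\theta}\le\sqrt s\,|\De|_2.
\]
By \eqref{e:basic}, $|\De|_1\le4\sqrt s\,|\De|_2$, which forces $s\ge1/16$. So
\eqref{e:RSC} holds, and as $16as=\sigma_\Gamma^2/4$ we get
$\frac14\sigma_\Gamma^2|\De|_2^2\le\De'\Ga_T\De\le\lambda\sqrt s\,|\De|_2$.
Thus $|\De|_2\le4\sqrt s\,\eta$.\qed

\subsection{Proof of Proposition \ref{p:DB}}
Apply Lemma~\ref{l:mart} with $g_t=x_{t,j}$ and $r=\epsilon+\log(n^2p)<T$, so
that $r+\log T=L$. By \eqref{e:mom},
$\|T^{-1}\sum_tg_t^2\|_r\le CL^{2/\alpha}$. Hence each of the $n^2p$ variables
$T^{-1}\sum_tu_{t,i}x_{t,j}$ has $L^r$ norm at most $CL^{2/\alpha}\sqrt{r/T}$.
This is at most $\lambda/(4e)$ if $\tau^*\ge4eC$. By \eqref{e:max} and a union
bound, \eqref{e:DB} fails with probability at most
$n^2pe^{-r}=e^{-\epsilon}$.\qed

\subsection{Proof of Proposition \ref{p:RSC}}
By (A1), $\x_t=\sum_{k\ge1}\bs\Psi_k\bu_{t-k}$, where the rows $\bs\psi_{k,j}'$
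of $\bs\Psi_k$ satisfy $\sum_k|\bs\psi_{k,j}|_1\le C$. With
$\bS_{kl}=T^{-1}\sum_{t=1}^T\bu_{t-k}\bu_{t-l}'$,
\[
\Ga=\sum_k\bs\Psi_k\Si\bs\Psi_k',\qquad
\Ga_T=\sum_k\bs\Psi_k\bS_{kk}\bs\Psi_k'+\bs\Omega,\qquad
\bs\Omega=\sum_{k\ne l}\bs\Psi_k\bS_{kl}\bs\Psi_l'.
\]
The series converge absolutely, almost surely, by \eqref{e:mom}.

\emph{Different dates.} For $k\ne l$, apply Lemma~\ref{l:mart} to an entry of
$\bS_{kl}$, with the earlier innovation as $g_t$. By Lemma~\ref{l:innov}(i) and
$\mu_r^2\le\delta_r$, its $L^r$ norm is at most
$C\mu_r\sqrt{1+\delta_r}+C\mu_r^2\le C(\mu_r+\delta_r)$. Minkowski's inequality
and \eqref{e:max} then give
$\big\||\bs\Omega|_{\max}\big\|_r\le C(\mu_r+\delta_r)$.

\emph{Equal dates.} Let $Z_k$ be the variable that Lemma~\ref{l:innov}(ii)
attaches to $\bS_{kk}$. Apply that bound to $\bs\Psi_k'\bv$ and sum over $k$.
Since $|\bs\Psi_k'\bv|_1^2\le|\bv|_1\sum_j|v_j||\bs\psi_{k,j}|_1^2$ by
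Cauchy--Schwarz,
\[
\bv'\Ga_T\bv\ge\tfrac12\bv'\Ga\bv
-\Big(|\bs\Omega|_{\max}+\max_{j\le np}\sum_kZ_k|\bs\psi_{k,j}|_1^2\Big)
|\bv|_1^2.
\]
By Minkowski's inequality and \eqref{e:max}, the bracket has $L^r$ norm at most
$C(\mu_r+\delta_r)$.

Finally,
$T^{-1/2}|\Y_i|_2\le\sum_{k\ge0}\sum_j|(\bs\Phi_k)_{ij}|(\bS_{kk})_{jj}^{1/2}$.
Taking $L^{2r}$ norms and using Lemma~\ref{l:innov}(i) gives
$\|\max_iT^{-1}|\Y_i|_2^2\|_r\le C(1+\delta_r)$. Both claims now follow from
the second inequality in \eqref{e:max}.\qed

\subsection{Proof of Theorem \ref{t:main}}
We may assume $\epsilon\ge2$, since otherwise $10e^{-\epsilon}>1$. The first
part follows from Lemma~\ref{l:det} and Proposition~\ref{p:DB}. For the second,
take $\tau=\sqrt2K$ and $r_0=L\wedge\ell\ge\log(npT)$. By \eqref{e:a},
$K\mu_r\le a/2$ for all $r\le r_0$. Also
$e^{-r_0}\le e^{-\epsilon}+(npT)^{-1-\xi}$.

\emph{The main case: $r_0\le T^\kappa$ or $\alpha\ge2\gamma_2$.} Let
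$r=r_0\wedge T^\kappa$. If $r<\log(npT)$, then $\pi_3>1$ and there is nothing
to prove. Otherwise \eqref{e:DB} and \eqref{e:lower} hold outside an event of
probability at most
$e^{-\epsilon}+2e^{-r}\le3e^{-\epsilon}+2(npT)^{-1-\xi}+\pi_3$. As
$\kappa<\kappa_*$, for $T\ge T_0$ we have
\[
\delta_r/\mu_r\le(r^{1/\kappa_*}/T)^{1/2}(\log T)^C\le1.
\]
So \eqref{e:lower} and (A5) imply \eqref{e:RSC}, and Lemma~\ref{l:det} applies.

\emph{The remaining case: $r_0>T^\kappa$ and $\alpha<2\gamma_2$.} Let $r=r_0$
and $\delta=\delta_r$. The event on which \eqref{e:DB}, \eqref{e:lower} and
\eqref{e:Y} hold has the required probability. On it, Lemma~\ref{l:det} applies
unless $a<2K\delta$ and $s\ge1/16$, so assume both. Then
$a\le\sigma_\Gamma^2/4\le C$, and hence $a(1+\delta)\le C\delta$. We show that
the penalty is now so large that a crude bound suffices. For $T\ge T_0$ we have
$L-\log T\ge r/2$, so \eqref{e:lambda} gives
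$\lambda^2\ge r^{1+4/\alpha}/(2T)$ and
\begin{equation}\label{e:small}
\delta/\lambda^2\le2T^{-\kappa(2/\alpha-1/\gamma_2)}(\log T)^C\longrightarrow0.
\end{equation}
Let $V=K(1+\delta)$. Comparing the objective at $\hb_i$ and at $\bs0$ gives
$\lambda|\hb_i|_1\le V$ and $\hb_i'\Ga_T\hb_i\le4V$. If $\delta\le1$, then
\eqref{e:lower} yields
$\frac12\sigma_\Gamma^2|\hb_i|_2^2\le4V+2K\delta V^2/\lambda^2\le C$. If
$\delta>1$, then $\sigma_\Gamma^2|\hb_i|_2^2\le CV^2/\lambda^2\le C\delta$.
Moreover $\sigma_\Gamma^2|\be_i|_2^2\le\E(y_{t,i}-u_{t,i})^2\le C$. By
\eqref{e:small}, for $T\ge T_0$,
\[
a\sigma_\Gamma^2|\De_i|_2^2\le Ca(1+\delta)\le C\delta\le\lambda^2/4.
\]
This is the claim, because $\lambda^2/(4a\sigma_\Gamma^2)=16s\eta^2$.\qed

\subsection{Proof of Proposition \ref{p:counter}}
Put $h=T^\nu$ and $c=\frac12(1-\nu(1+6/\alpha))>0$. Fix a power of two $g\ge2$
with $1/\log_2g<c$. Let $N=g^p$ be the largest power of $g$ not exceeding
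$(T/h^{1+2/\alpha})^{1/2}/\log T$. Take the VAR of Example~\ref{ex:tree}, with
the innovations of Example~\ref{ex:u} at the leaves and independent signs at
the other vertices. Stack $\lceil e^{3h}\rceil$ independent copies. Then
(A1)--(A5) hold, $p=O(\log T)$ and $\log n\sim3h$.

Let $\lambda$ be twice its lower bound in \eqref{e:lambda}, so that
$\lambda^2\asymp h^{1+4/\alpha}/T\to0$. Since $a\asymp1/N$, condition
\eqref{e:a} holds for large $T$. Since $\nu<\gamma_2$, we have $\pi_2\to0$. The
right side of \eqref{e:MMM} is $O(N\lambda^2)=O(T^{-c})$.

Call a copy \emph{bad} if its event $H$ occurs and no block meeting
$\{1-p,\dots,T-p\}$ draws the row of ones. (Missing one row is a familiar
obstruction in compressed sensing; compare \citealp{CRT}.) As $\nu>\kappa_*$,
\[
\frac{T}{mM^2N}=O\Big(h\,(T/h^{1/\kappa_*})^{1/2}\log T\Big)=o(h).
\]
For large $T$, a copy is therefore bad with probability at least
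\[
e^{-h}\big(1-1/(M^2N)\big)^{T/m+2}\ge e^{-2h}.
\]
So some copy is bad with probability tending to one.

At a leaf, $y_{t,j}=u_{t,j}$. In a bad copy, the $N$ columns of $\X$ that hold
the leaves at lag $p$ thus sum to zero. Adding a common constant to their
coefficients does not change the fit. Hence at most half of these coefficients
are negative in any LASSO solution, since otherwise a small positive shift
would lower the penalty. For the root $i$ of that copy, using $N\le\sqrt T$,
\[
|\De_i|_2^2\ge\frac N2\cdot\frac{4^{-p}}{N}
=\tfrac12N^{-2/\log_2g}\ge\tfrac12T^{-1/\log_2g}.
\]
By the choice of $g$, this violates \eqref{e:MMM} for large $T$.\qed

\section{Auxiliary Lemmata}

Throughout this appendix (A2) and (A3) hold, and $t$ runs over an arbitrary set
of $T$ consecutive integers.

\subsection{Moment bound for martingales}

We use the Burkholder--Rosenthal inequality in the form of
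\citet[Theorem~4.1, inequality~(4.2)]{Pinelis}, who credits the real case to
Hitczenko. For real martingale differences $d_t$, every $r\ge2$ and an absolute
constant $C_0$,
\begin{equation}\label{e:BR}
\Big\|\sum_td_t\Big\|_r\le
C_0\sqrt r\,\Big\|\Big(\sum_t\E_{t-1}d_t^2\Big)^{1/2}\Big\|_r
+C_0r\Big\|\max_t|d_t|\Big\|_r.
\end{equation}

\begin{lemma}\label{l:mart}
Let $g_t$ be $\mathcal F_{t-1}$-measurable with $\|g_t\|_d\le Cd^{1/\alpha}$
for all $d\ge1$. For $r\ge2$ and $\bar r=r+\log T$,
\[
\Big\|\frac1T\sum_tu_{t,i}g_t\Big\|_r\le
C\bar r^{1/\alpha}\sqrt{\frac rT}\,\Big\|\frac1T\sum_tg_t^2\Big\|_r^{1/2}
+C\bar r^{2/\alpha}\frac rT.
\]
\end{lemma}

\begin{proof}
Let $d_t=u_{t,i}g_t$ and $A=\max_t\E_{t-1}u_{t,i}^2$. By \eqref{e:max} at order
$\bar r$ and \eqref{e:mom}, both $A$ and $\max_t|d_t|$ have $L^r$ norm at most
$C\bar r^{2/\alpha}$. Insert $\sum_t\E_{t-1}d_t^2\le A\sum_tg_t^2$ in
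\eqref{e:BR} and apply Cauchy--Schwarz.
\end{proof}

\subsection{Lower bound for the empirical covariance of the innovations}

\begin{lemma}\label{l:innov}
Let $T\ge8$, $r\ge\log(nT)$ and $\bS=T^{-1}\sum_t\bu_t\bu_t'$. Then:
\begin{enumerate}
\item[(i)] $\|S_{ii}\|_r\le C(1+\delta_r)$ for every $i$;
\item[(ii)] there is $Z\ge0$ with $\|Z\|_r\le C\delta_r$ such that, almost
surely, $\bw'\bS\bw\ge\frac12\bw'\Si\bw-Z|\bw|_1^2$ for all $\bw\in\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{a) Truncation.} Set $\rho=r\log T$, $M=c_\alpha(8\rho)^{1/\alpha}$,
$m=\lceil(4\rho/a_2)^{1/\gamma_2}\rceil$ and
$\bz_t=\bu_tI(|\bu_t|_\infty\le M)$. Define
\[
\bS^\circ=\frac1T\sum_t\bz_t\bz_t',\qquad
\bar\bS=\frac1T\sum_t\E_{t-m}[\bz_t\bz_t'],\qquad
D=|\bS-\bS^\circ|_{\max}+|\bar\bS-\Si|_{\max}.
\]
By (A2), (A3), Cauchy--Schwarz and $n\le e^\rho$,
\[
\E D\le n^2a_1e^{-4\rho}
+2\max_t\E\big[|\bu_t|_\infty^2I(|\bu_t|_\infty>M)\big]
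\le Cn^2e^{-4\rho}\le CT^{-2r}.
\]
Also $\|D\|_{2r}\le Cr^{2/\alpha}$ by \eqref{e:max} and \eqref{e:mom}. Since
$(\E D^r)^2\le\E D\,\E D^{2r-1}$, we get
$\|D\|_r\le Cr^{2/\alpha}/T\le C\delta_r$.

\smallskip\noindent
\textbf{b) A Chernoff bound.} For a bounded Borel function $f$ on $[-M,M]^n$,
let $F(f)=\sum_tf(\bz_t)$ and $\bar F(f)=\sum_t\E_{t-m}f(\bz_t)$. If
$0\le f\le1$ and $\theta\in\R$, then
\begin{equation}\label{e:chernoff}
\E\exp\Big(\frac{\theta F(f)-(e^\theta-1)\bar F(f)}{m}\Big)\le1.
\end{equation}
Indeed, let $\zeta_t=\theta f(\bz_t)-(e^\theta-1)\E_{t-m}f(\bz_t)$. From
$e^{\theta f}\le1+(e^\theta-1)f$ we get $\E_{t-m}e^{\zeta_t}\le1$. By
successive conditioning, $\E\exp(\sum\zeta_t)\le1$ when the sum runs over one
residue class modulo $m$. Averaging the $m$ sums and using the convexity of the
exponential gives \eqref{e:chernoff}.

Whenever $\E e^G\le1$, we have $\Pr(G>x)\le e^{-x}$ and so $\|G_+\|_r\le r$.
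Taking $\theta=1$ and $f(\bz)=z_i^2/M^2$ gives
$S_{ii}\le2\Sigma_{ii}+2D+mM^2G_+/T$ for such a $G$. This proves (i).

\smallskip\noindent
\textbf{c) A square as a mixture of indicators.} Let $B^2=800M^2\log T$. Let
$\mathcal V_k$ be the set of averages of $k$ signed coordinate vectors, which
has at most $(2n)^k$ elements. For $\bv\in\mathcal V_k$ put
$f_{k,\bv}(\bz)=I(|\bv'\bz|>B/\sqrt k)$.

Fix $\bw$ with $|\bw|_1=1$. On an auxiliary space, with expectation $\E^*$,
draw the signed coordinate vector $\operatorname{sign}(w_j)\bs e_j$ with
probability $|w_j|$. Let $\bw_k\in\mathcal V_k$ be the average of $k$
independent draws, and define
\[
Q(\bz)=B^2\sum_{k=1}^T\frac{\E^*f_{k,\bw_k}(\bz)}{k(k+1)}.
\]
We claim that, for $|\bz|_\infty\le M$ and $x=|\bw'\bz|$,
\begin{equation}\label{e:Q}
0.9\,x^2-3B^2/T\le Q(\bz)\le x^2/0.9+3B^2/T.
\end{equation}
By Hoeffding's inequality, $|\bw_k'\bz-\bw'\bz|>B/(20\sqrt k)$ has probability
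at most $2e^{-B^2/(800M^2)}=2/T$. Therefore
\[
I(kx^2>1.05^2B^2)-\frac2T\le\E^*f_{k,\bw_k}(\bz)\le I(kx^2>0.95^2B^2)+\frac2T.
\]
For $y>0$, the telescoping sum $\sum_{y<k\le T}\frac1{k(k+1)}$ lies between
$\frac1{y+1}-\frac1T$ and $\frac1y$. Thus
\[
\frac{x^2}{1.05^2+x^2/B^2}-\frac{3B^2}{T}\le Q(\bz)
\le\frac{x^2}{0.95^2}+\frac{2B^2}{T},
\]
and \eqref{e:Q} follows because $x^2/B^2\le1/800$.

\smallskip\noindent
\textbf{d) Combining the bounds.} Define a variable that does not depend on
$\bw$:
\[
G=\max_{k\le T}\max_{\bv\in\mathcal V_k}
\Big\{\frac{\frac58\bar F(f_{k,\bv})-F(f_{k,\bv})}{m}-k\log(4n)\Big\}.
\]
Since $\frac58<1-e^{-1}$, \eqref{e:chernoff} with $\theta=-1$ gives
$\E e^G\le\sum_k(2n)^k(4n)^{-k}\le1$. By the definition of $G$,
\[
F(f_{k,\bv})\ge\tfrac58\bar F(f_{k,\bv})-m\big(k\log(4n)+G_+\big).
\]
Put $\bv=\bw_k$, apply $\E^*$ (a finite average), and sum with weights
$B^2/(k(k+1))$. This yields
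\[
F(Q)\ge\tfrac58\bar F(Q)-mB^2\big(\log(4n)\log(T+1)+G_+\big).
\]
Apply \eqref{e:Q} on both sides and use $0.9^2\cdot\frac58>\frac12$. We obtain
\[
\bw'\bS^\circ\bw\ge\tfrac12\bw'\bar\bS\bw-Z_0,\qquad
Z_0=\frac{mB^2}{T}\big(6+\log(4n)\log(T+1)+G_+\big),
\]
and $\|Z_0\|_r\le CmB^2\rho/T\le C\delta_r$. So the inequality in (ii) holds
with $Z=Z_0+D$, almost surely for each fixed $\bw$. By continuity in $\bw$, it
holds almost surely for all $\bw$ at once.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Freedman(1973)]{Freedman}
Freedman, D. (1973). Another note on the Borel--Cantelli lemma and the strong
law, with the Poisson approximation as a by-product. \emph{Ann. Probab.},
1:910--925.
\end{thebibliography}

\end{document}
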